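\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kb}{\overline{\kappa}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of uniform rationality for Artin $n$-stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $R$ be the ring of integers of a $p$-adic field, with uniformizer $\omega$ and residue field $\kappa$ of cardinality $q$. Put $R_n=R/\omega^{n+1}$ and write $\tau_n$ for reduction modulo $\omega^{n+1}$. A scheme $X$ of finite type over $R$ has two generating series
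\begin{equation}\label{series}
P_X(T)=\sum_{n\geq 0}\#\tau_n(X(R))\,T^n,\qquad
\widetilde P_X(T)=\sum_{n\geq 0}\#X(R_n)\,T^n,
\end{equation}
and both are rational (see \cite{De}). If $X$ is defined over the integers of a number field, a single rational series with motivic coefficients accounts for almost all primes (see \cite{DL}).

The series (\ref{series}) also make sense for an Artin $n$-stack which is strongly of finite type, once points are weighted by their homotopy groups as in \cite{To}. The main theorem of Balwe (\cite{Ba}, Thm.~6.3) says that $P_X(T)$ is again rational uniformly in the prime. That paper constructs Greenberg functors, a $p$-adic measure and a motivic measure for stacks. It then compares the two measures and recovers $P_X(T)$ by induction on the singular locus.

We will prove the same theorem (Theorem \ref{main}) without these steps. For a suitable affine atlas $U\to X$ of relative dimension $r$, we show that
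\[
P_X(T)=\sum_{x\in\pi_0(X(\kappa))}\#\{x\}\cdot P_{U,u_x}(q^{-r}T),
\]
where $u_x$ is any lift of $x$ and $P_{U,u}$ counts only the points which reduce to $u$. The coefficients of $P_{U,u}$ are normalized volumes of subsets of affine space, so integration on affine space is all that we need. The argument applies equally to $\widetilde P_X(T)$, gives rationality at every prime, and uses no flatness hypothesis.

The choice of $U$ requires care. The proof in \cite{Ba} uses an atlas of finite type which is surjective on points over all fields (\cite{Ba}, Lemma 3.4), and such an atlas need not exist (Remark \ref{counterexample}). We will construct one which is surjective over all \emph{finite} fields, as Aizenbud and Avni \cite{AA} did for $1$-stacks. Truncating a numerator at the end of the proof shows that this is enough.

\begin{convention}
The following terminology is used throughout.
\begin{itemize}
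\item[(1)] Base rings are noetherian and stacks are taken for the \'etale topology. Fibres and fibre products are meant in the homotopy sense, and lifts are taken up to homotopy.
\item[(2)] An \emph{sft stack} is an Artin stack which is strongly of finite type. It has \emph{level} $m$ if it is $m$-geometric in the sense of \cite{TV}. Thus level $-1$ means affine of finite type. A stack $X$ of level $m\geq0$ has a smooth covering by an affine scheme of finite type, and $Z\times_XZ'$ has level $m-1$ for $Z,Z'$ affine of finite type.
\item[(3)] We use the formal properties of these stacks freely (see \cite{TV}, Chapters 1.3 and 2.1). They are truncated and commute with filtered colimits of rings. Having level $m$ is \'etale local on the base and is preserved by base change, fibre products and finite disjoint unions. A smooth morphism has a locally constant relative dimension, possibly negative, which is additive in compositions.
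\item[(4)] A \emph{chart} of $X$ is a smooth morphism $U\to X$ with $U$ affine of finite type. It is an \emph{atlas} if it is an epimorphism of stacks. We always make the relative dimension constant by multiplying the components of $U$ by affine spaces. This does not change which points lift.
\item[(5)] A space $E$ is \emph{$\pi$-finite} if it is truncated and $\pi_0(E)$ and all its homotopy groups are finite. For $x\in\pi_0(E)$ we then put
\[
\#\{x\}=\prod_{i>0}|\pi_i(E,x)|^{(-1)^i}.
\]
For a set of components, or for their union, $\#$ denotes the sum of these weights. In (\ref{series}), $\tau_n(X(R))$ is the set of components of $X(R_n)$ which meet the image of $X(R)$.
\end{itemize}
\end{convention}

\section{Lifting points to a chart}

A point of a stack over a field lifts to a given atlas after a separable extension. We remove the extension by Weil restriction along the universal separable polynomial. This device comes from (\cite{AA}, Section 3). Related constructions with symmetric powers appear in (\cite{LMB}, Chapter 6), (\cite{Ba}, Lemma 3.1) and \cite{DH}. What matters here is that Weil restriction lowers the level, all the way down to affine schemes.

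\begin{lemma}\label{weil}
Let $X$ have level $m\geq0$, let $U\to X$ be an atlas and let $d\geq1$. There is a smooth morphism $Y_d\to X$, with $Y_d$ of level $m-1$, such that for every field $L$, a point of $X(L)$ which lifts to $U$ over a separable extension of degree $d$ lifts to $Y_d(L)$.
\end{lemma}

\begin{proof}
Let $B$ be the affine scheme of monic polynomials of degree $d$ with invertible discriminant. For $h\in B(A)$ write $A_h=A[z]/(h)$, and put
\[
Y_d(A)=\coprod_{h\in B(A)}X(A)\times_{X(A_h)}U(A_h).
\]
The lifting property follows from the primitive element theorem. Over the finite \'etale cover $B'\to B$ which orders the roots we have $A_h=A^d$, so
\[
Y_d\times_BB'=B'\times(U\times_X\cdots\times_XU)\qquad\text{($d$ factors)}.
\]
This stack has level $m-1$ and is smooth over $X$. Both properties descend to $Y_d$.
\end{proof}

\begin{corollary}\label{lift}
Let $X$ be an sft stack.
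\begin{itemize}
\item[(1)] Every point of $X$ over a field lifts to some chart.
\item[(2)] Given $Z\to X$ with $Z$ affine of finite type, there is a finite partition of $Z$ into reduced locally closed affine subschemes, each of which lifts to some chart.
\item[(3)] If $X$ is smooth over a complete local ring $A$ and $A'\neq0$ is a quotient of $A$, then $\pi_0(X(A))\to\pi_0(X(A'))$ is surjective.
\end{itemize}
\end{corollary}

\begin{proof}
(1) follows from Lemma \ref{weil} by induction on the level. For (2), lift a generic point of $Z_{\rm red}$ by (1), extend the lift to a neighbourhood, and use noetherian induction.

We prove (3) by induction on the level, the affine case being Hensel's lemma. Given $x\in X(A')$, choose a chart $U\to X$ to which the closed point of $x$ lifts. Then $U\times_X\Spec A'$ is smooth over $A'$, has lower level, and has a point over the residue field. By induction it has an $A'$-point. So $x$ comes from $U(A')$, and $U(A)\to U(A')$ is surjective because $U$ is smooth over $A$.
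\end{proof}

To obtain one chart for all finite fields, we have to bound $d$. As in \cite{AA}, this rests on Lang's theorem \cite{La}. Its usual infinitesimal proof (see \cite{Zh}, Lemma 2.1, for group schemes which need not be smooth) applies directly to loop stacks, so we need no stratification by gerbes.

Let $X$ be an sft stack over a finite field $\kappa$ with $q$ elements, let $y\in X(\kappa)$, and let $G=\Spec\kappa\times_X\Spec\kappa$ be the group stack of loops at $y$. Give the group
\[
H=\pi_0(G(\kb))=\pi_1(X(\kb),y)
\]
the quotient of the Zariski topology on $W(\kb)$, where $W\to G_{\kb}$ is an atlas. Since smooth maps are open, this topology is independent of $W$. Hence translations and the Frobenius automorphism $F$ are homeomorphisms of $H$.

\begin{lemma}\label{lang}
Every element of the connected component of $1$ in $H$ has the form $h^{-1}F(h)$ with $h\in H$.
\end{lemma}

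\begin{proof}
The classes $\{h^{-1}gF(h):h\in H\}$ partition $H$, so it suffices to show that each is open. For a $\kb$-algebra $A$, let $F$ act on $G(A)$ through $a\mapsto a^q$. For $g\in G(\kb)$, define $\lambda:G_{\kb}\to G_{\kb}$ by $\lambda(h)=h^{-1}gF(h)$.

If $I\subset A$ is an ideal with $I^2=0$, then $a\mapsto a^q$ factors through $A/I$. So $F$ is constant, say equal to $b$, on any given fibre of $G(A)\to G(A/I)$. There $\lambda$ is the map $h\mapsto h^{-1}gb$, which is an equivalence onto the corresponding fibre. In other words, $\lambda$ is formally \'etale.

Let $W'$ be an atlas of the pullback of $W$ along $\lambda$. By the above and Corollary \ref{lift}(3), the morphism of affine schemes $W'\to W$ has the lifting property for square-zero extensions of Artin local $\kb$-algebras. It is therefore smooth (\cite{EGA}, 17.14.2), hence open. Its image in $W(\kb)$ is the preimage of the class of $g$.
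\end{proof}

\begin{proposition}\label{atlas}
An sft stack $X$ has an atlas $U\to X$ such that $U(\kappa)\to\pi_0(X(\kappa))$ is surjective for every finite field $\kappa$ over the base. Moreover, each $X(\kappa)$ is $\pi$-finite.
\end{proposition}

\begin{proof}
We use induction on the level $m$, over all base rings. The case $m=-1$ is clear. For $m\geq0$ the loop stacks of $X$ have level $m-1$, so the groups $\pi_i(X(\kappa),y)$ with $i>0$ are finite. Thus the second assertion follows from the first.

Fix any atlas $f:U\to X$. It suffices to find $N$, independent of $\kappa$, such that each $x\in X(\kappa)$ lifts to $U$ over an extension of degree at most $N$. Indeed, the induction hypothesis then applies to the smooth covering $\coprod_{d\leq N}Y_d$ of $X$ given by Lemma \ref{weil}. Fix also a closed embedding $U\subset\bA^l$ and an atlas $V\to U\times_XU$.

\smallskip\noindent
\textit{(Step 1) A point of $U$ geometrically isomorphic to $x$.}
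The set $\Omega$ of $u\in U(\kb)$ with $f(u)\simeq x$ in $X(\kb)$ is non-empty and Galois stable. It is a fibre of the image of $V\to U\times U$. For fixed $u_1,\dots,u_{i-1}$, consider the set of $u_i\in\kb$ such that $(u_1,\dots,u_i)$ extends to a point of $\Omega$. By Chevalley's theorem, all these sets belong to finitely many constructible families of subsets of the line. So there is $b\geq1$, independent of $\kappa$ and $x$, such that each has at most $b$ elements or omits at most $b$ elements.

If such a set is non-empty and Galois stable over a finite field, it contains an element of degree at most $b$ over that field. In the first case any element will do, and in the second the extension of degree $b$ has more than $b$ elements. Choosing coordinates one at a time, we find $u\in\Omega$ of degree at most $b^l$. Replace $\kappa$ by $\kappa(u)$ and put $y=f(u)$.

\smallskip\noindent
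\textit{(Step 2) A Galois invariant class of paths from $y$ to $x$.}
The fibre of $V\to U\times U$ over $(u,u)$ is an atlas of the loop stack at $y$. The number of connected components of the geometric fibres of $V\to U\times U$ is bounded by a constant $c$ (\cite{EGA}, 9.7.9). So $H=\pi_1(X(\kb),y)$ has at most $c$ connected components.

Choose a homotopy class $\alpha$ of paths from $y$ to $x$ in $X(\kb)$, and put $g_e=\alpha^{-1}F^e(\alpha)\in H$. The homeomorphism $h\mapsto g_1F(h)$ permutes the components of $H$, and its $e$-th iterate sends $1$ to $g_e$. So $g_e$ lies in the component of $1$ for some $1\leq e\leq c$. Replace $\kappa$ by its extension of degree $e$. Lemma \ref{lang} over this field gives $g_e=h^{-1}F^e(h)$, and then $\alpha h^{-1}$ is Galois invariant.

\smallskip\noindent
\textit{(Step 3) An isomorphism $y\simeq x$ over $\kappa$.}
Let $X_{\leq i}$ be the Postnikov truncations of $X$ on the small \'etale site of $\kappa$. Step 2 says that $x\simeq y$ in $X_{\leq1}(\kappa)$. For $i\geq2$, put $\Pi_i=\pi_i(X(\kb),y)$. The fibre of $X_{\leq i}\to X_{\leq i-1}$ over $y$ is $K(\Pi_i,i)$, which gives an exact sequence of pointed sets
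\[
H^i(\kappa,\Pi_i)\to\pi_0(X_{\leq i}(\kappa))\to\pi_0(X_{\leq i-1}(\kappa)).
\]
The group $\Pi_i$ is torsion, being the colimit of the finite groups $\pi_i(X(\kappa'),y)$ over finite extensions $\kappa'$. As $\kappa$ has cohomological dimension $1$, the first term vanishes. Since $X$ is truncated, we conclude that $x\simeq y$ in $X(\kappa)$. Thus $N=b^lc$ works.
\end{proof}

\begin{remark}\label{counterexample}
The proposition fails for arbitrary fields. Let $E$ be an elliptic curve over $\bZ[1/2]$, let $X=BE$ and let $L=\mathbb{C}((s))$. As $E(L)$ is divisible, $H^1(L,E)[n]=H^1(L,E[n])\cong(\bZ/n)^2$ for all $n$. On the other hand, an $E$-torsor on a scheme $U$ of finite type is trivialized by an \'etale cover whose fibres have degree at most some $N$. So $N!$ kills every class coming from $U(L)$, and $U(L)\to\pi_0(X(L))$ is never surjective.
\end{remark}

\section{Counting points over $R_n$}

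Let $R$, $R_n$, $\kappa$ and $q$ be as in the introduction. For $x\in X(\kappa)$, we write $X(R_n)_x$ for the fibre of $X(R_n)\to X(\kappa)$ over $x$. We will count one such fibre at a time.

For a map $E\to B$ of $\pi$-finite spaces with fibres $E_b$, the long exact homotopy sequence gives
\begin{equation}\label{fibres}
\#E=\sum_{b\in\pi_0(B)}\#\{b\}\cdot\#E_b.
\end{equation}
The same sequence shows that $E$ is $\pi$-finite if $B$ and all fibres are, and that $B$ is $\pi$-finite if $E$ is and all fibres are non-empty and $\pi$-finite. The next lemma is a local form of the induction in (\cite{Ba}, Prop.~4.2).

\begin{lemma}\label{count}
Let $X$ be an sft stack over $R_n$ and $f:U\to X$ a chart of relative dimension $r$. Let $u\in U(\kappa)$ and $x=f(u)$. Then $X(R_n)_x$ is $\pi$-finite, and for any union $B$ of its components, the preimage of $B$ in $U(R_n)_u$ has $q^{nr}\cdot\#B$ elements.
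\end{lemma}

\begin{proof}
Consider also the following statement.
\begin{itemize}
\item[$(*)$] If $Y$ is a smooth sft stack of relative dimension $s$ over $R_n$ and $y\in Y(\kappa)$, then $Y(R_n)_y$ is $\pi$-finite and $\#Y(R_n)_y=q^{ns}$.
\end{itemize}
For affine $Y$ this is Hensel's lemma. The fibre of $U(R_n)_u\to X(R_n)_x$ over a point $\xi$ is $Y(R_n)_y$, where $Y=U\times_{X,\xi}\Spec R_n$ and $y$ is given by $u$. So, by (\ref{fibres}), statement $(*)$ in level $m-1$ implies the lemma in level $m$.

In turn, the lemma in level $m$ implies $(*)$ in level $m$. Indeed, lift $y$ to a point $v$ of a chart $V\to Y$ of relative dimension $r'$, using Corollary \ref{lift}(1). As $V$ is smooth and affine, $q^{n(s+r')}=|V(R_n)_v|=q^{nr'}\cdot\#Y(R_n)_y$.
\end{proof}

For an affine scheme $U$ over $R$ and $u\in U(\kappa)$, define $P_{U,u}$ and $\widetilde P_{U,u}$ as in (\ref{series}), counting only the points which reduce to $u$.

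\begin{proposition}\label{formula}
Let $X$ be an sft stack over $R$, and let $f:U\to X$ be a chart of relative dimension $r$ such that each $x\in\pi_0(X(\kappa))$ has a lift $u_x\in U(\kappa)$. Then each $X(R_n)$ is $\pi$-finite, and
\[
P_X(T)=\sum_{x\in\pi_0(X(\kappa))}\#\{x\}\cdot P_{U,u_x}(q^{-r}T).
\]
The same formula holds with $\widetilde P$ in place of $P$.
\end{proposition}

\begin{proof}
The base and the fibres of $X(R_n)\to X(\kappa)$ are $\pi$-finite by Proposition \ref{atlas} and Lemma \ref{count}. For any union $B$ of components of $X(R_n)$, equation (\ref{fibres}) and Lemma \ref{count} give
\[
\#B=q^{-nr}\sum_x\#\{x\}\cdot|f^{-1}(B)\cap U(R_n)_{u_x}|.
\]
For $\widetilde P$, take $B=X(R_n)$. For $P$, take $B=\tau_n(X(R))$ and note that $f^{-1}(B)=\tau_n(U(R))$. Indeed, if $v\in U(R_n)$ and $f(v)\simeq\tau_n(\xi)$, then $v$ gives an $R_n$-point of the smooth $R$-stack $U\times_{X,\xi}\Spec R$. This point lifts to $R$ by Corollary \ref{lift}(3).
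\end{proof}

This already gives rationality at each prime (compare \cite{Ba}, Prop.~4.6).

\begin{corollary}
For an sft stack $X$ over $R$, the series $P_X(T)$ and $\widetilde P_X(T)$ are rational.
\end{corollary}

\begin{proof}
By Propositions \ref{atlas} and \ref{formula}, it suffices to treat $P_{U,u}$ and $\widetilde P_{U,u}$. Let $U\subset\bA^l_R$ have equations $f_i$, let $a\in R^l$ reduce to $u$, and let $U'$ have equations $\omega^{-1}f_i(a+\omega z)\in R[z]$. The map $z\mapsto a+\omega z$ identifies $U'(R_{n-1})$ with $U(R_n)_u$ for $n\geq1$, and likewise for $R$-points. So, up to constant terms, our series are $TP_{U'}(T)$ and $T\widetilde P_{U'}(T)$. These are rational by the theorem for schemes \cite{De}.
\end{proof}

\section{Motivic series on stacks}

Let $k$ be a number field with ring of integers $\cO$. The letter $K$ denotes a $p$-adic completion of $k$, with valuation ring $R_K$ and residue field $k_K$ of cardinality $q_K$. ``Almost all $K$'' means all but finitely many.

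We use the Denef--Pas language $\mathcal{L}_{\cO}$ of (\cite{CL2}, Section 9), interpreted in $L((t))$ for fields $L\supset k$. Polynomials over $k$ are definable in it by clearing denominators. For an affine scheme $Z$ of finite type over $k$, let $\cC(Z)$ be the ring of constructible motivic functions, in this language, on the subassignment $L\mapsto Z(L)$. It is a $\bZ[\bL^{\pm1}]$-algebra and is contravariant in $Z$. For a finite partition into locally closed affine subschemes we have $\cC(Z)=\prod_i\cC(Z_i)$. The ring $\cC(Z\times\bN)$ is defined in the same way, with $\bN$ in the value group sort.

We need three facts from the theory of Cluckers and Loeser. None of them involves stacks.
\begin{itemize}
\item[(M1)] A definable family $D$ of subsets of $L[[t]]^l$, parametrized by $Z\times\bN$, has a volume $\vol(D)\in\cC(Z\times\bN)$. Volume commutes with pullback in $Z$, is multiplicative on products, and is preserved by definable families of bijections with unit Jacobian. In $L[[t]]$, a residue class modulo $t$ has volume $\bL^{-1}$ and the ideal $(t^{n+1})$ has volume $\bL^{-n-1}$. (See \cite{CL}, Sections 10, 12 and 14, and also \cite{CR} for pullbacks.)
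\item[(M2)] Every element of $\cC(Z\times\bN)$ is a finite sum $\sum_ic_i\,h_i(n)$ with $c_i\in\cC(Z)$. Here each $h_i$ is either the characteristic function of a point, or is supported on a progression $\{n_0+ej:j\geq0\}$ and has the form $h_i(n_0+ej)=j^s\bL^{aj}$, with $e\geq1$, $s\geq0$ and $a\in\bZ$. (This is the separation of residue field and value group variables; see \cite{CL}, Sections 2.1, 5.3 and 5.7.)
\item[(M3)] Given a model of $Z$ over $\cO$, a constructible function $\phi$ on $Z$ or $Z\times\bN$ specializes, for almost all $K$, to a $\mathbb{Q}$-valued function $\phi_K$ on $Z(k_K)$ or $Z(k_K)\times\bN$, with $\bL$ becoming $q_K$. Any given identity involving sums, products and pullbacks is preserved for almost all $K$. For $D$ as in (M1) and almost all $K$, the value of $\vol(D)_K$ at every parameter is the normalized Haar measure of the corresponding subset of $R_K^l$. (See \cite{CL2}, Section 9.1.)
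\end{itemize}

Following \cite{De}, we count points modulo $t^{n+1}$ by measuring the balls around them. For a closed subscheme $U\subset\bA^l_k$, consider the definable family
\[
D_U(u,n)=\{y\in L[[t]]^l:\ y\bmod t=u,\ \ \exists\,y'\in U(L[[t]]),\ y\equiv y'\bmod t^{n+1}\}
\]
parametrized by $(u,n)\in U\times\bN$. Put
\[
a_U=\bL^{l(n+1)}\vol(D_U),\qquad
A_U(T)=\sum_{n\geq0}a_U(\cdot,n)\,T^n\in\cC(U)[[T]].
\]
To treat $\widetilde P$, replace the existential condition by the condition that the equations of $U$ vanish at $y$ modulo $t^{n+1}$. Everything below applies to either choice.

\begin{lemma}\label{smooth}
The series $A_U$ does not depend on the embedding of $U$. If $g:V\to U$ is a smooth morphism of affine $k$-schemes of finite type, of relative dimension $r$, then $A_V(T)=g^*A_U(\bL^rT)$.
\end{lemma}

\begin{proof}
First suppose that $V$ is embedded in standard smooth form. That is, $V$ is cut out in $U\times\bA^r\times\bA^s$, with coordinates $(y,w,z)$, by polynomials $Q=(Q_1,\dots,Q_s)$ such that $\det(\partial Q/\partial z)$ is invertible on $V$. The map
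\[
\Phi(y,w,z)=(y,w,Q(y,w,z))
\]
is \'etale along $V$, and $V=\Phi^{-1}(U\times\bA^r\times0)$. Let $v=(u,\bar w,\bar z)\in V(L)$. By Hensel's lemma, $\Phi$ maps the points reducing to $v$ bijectively onto those reducing to $(u,\bar w,0)$, both over $L[[t]]$ and modulo $t^{n+1}$. So it gives a definable family of bijections with unit Jacobian
\[
D_V(v,n)\longrightarrow D_U(u,n)\times\{w:w\bmod t=\bar w\}\times(t^{n+1}L[[t]])^s.
\]
By (M1), $\vol(D_V)=\bL^{-r-s(n+1)}g^*\vol(D_U)$. This says that $a_V=\bL^{nr}g^*a_U$.

Given two embeddings of $U$, their product is a graph over each of them, so it is in standard smooth form with $r=0$. This proves the first assertion. A principal open subscheme also has this form with $r=0$, so $A_V$ is compatible with restriction to principal opens. Finally, any $V$ which is smooth over $U$ is covered by finitely many principal opens that are standard smooth over $U$, and the required equality can be checked on this cover.
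\end{proof}

The coefficient ring in the main theorem is the following (\cite{Ba}, Def.~5.5).

\begin{definition}
Let $Y$ be an sft stack over $k$. An element $\phi$ of the ring $\cC(Y)^{ps}$ of \textbf{constructible pseudo-functions} is a family of elements $z^*\phi\in\cC(Z)$, compatible with pullback, indexed by the homotopy classes of morphisms $z:Z\to Y$ with $Z$ affine of finite type over $k$. We write $\cC(Y)^{ps}[[T]]_{\rm rat}$ for the ring of series $N/\Delta$, where $N\in\cC(Y)^{ps}[T]$ and $\Delta$ is a product of factors $1-\bL^aT^b$ with $a\in\bZ$ and $b\geq1$.
\end{definition}

The local series glue by passing to a common refinement, as in (\cite{Ba}, Lemma 5.4).

\begin{proposition}\label{glue}
There is a series $A_Y\in\cC(Y)^{ps}[[T]]$ such that $f^*A_Y(T)=A_U(\bL^{-r}T)$ for every chart $f:U\to Y$ of relative dimension $r$.
\end{proposition}

\begin{proof}
If $z:Z\to Y$ has a lift $u:Z\to U$ to such a chart, put $z^*A_Y=u^*A_U(\bL^{-r}T)$. Suppose that $u':Z\to U'$ is another lift, to a chart of relative dimension $r'$. To compare the two series we may partition $Z$. By Corollary \ref{lift}(2), we may thus assume that $(u,u'):Z\to U\times_YU'$ has a lift $w:Z\to W$ to a chart, of relative dimension $s$ say. Applying Lemma \ref{smooth} to $W\to U$ and $W\to U'$, we get
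\[
u^*A_U(\bL^{-r}T)=w^*A_W(\bL^{-r-r'-s}T)=u'^*A_{U'}(\bL^{-r'}T).
\]
For arbitrary $z$, define $z^*A_Y$ piecewise using Corollary \ref{lift}(2). Since the choice of lifts is immaterial, the result is independent of the partition and compatible with pullback.
\end{proof}

\section{Specialization to the $p$-adic series}

Let $X$ be an sft stack over $\cO$. Write $X_K$ for its base change to $R_K$ and $X_k$ for its generic fibre, which is the stack denoted by $\overline{X_t}$ in \cite{Ba}. Fix an atlas $f:U\to X$ as in Proposition \ref{atlas}, of relative dimension $r$, and a closed embedding $U\subset\bA^l_{\cO}$. For $\phi\in\cC(X_k)^{ps}$ and almost all $K$, put
\[
\gamma_K(\phi)=\sum_{x\in\pi_0(X(k_K))}\#\{x\}\cdot(f^*\phi)_K(u_x),
\]
where $u_x\in U(k_K)$ lifts $x$.

For almost all $K$, this number is independent of the lifts and of the atlas. Indeed, let $U'$ be a second such atlas, possibly $U$ itself, and choose an atlas $W$ of $U\times_XU'$ by Proposition \ref{atlas}. Any lifts of $x$ to $U$ and $U'$ come from a common point of $W(k_K)$. The two pullbacks of $\phi$ to $W_k$ agree, so (M3) applies. In particular, $\gamma_K$ is the map of (\cite{Ba}, Section 6) whenever the atlas required there exists. As in that paper, we extend it to rational series by
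\[
\gamma_K(N/\Delta)=\gamma_K(N)/\Delta_K,
\]
where $\gamma_K$ is applied to each coefficient of $N$ and $\Delta_K$ is obtained by setting $\bL=q_K$.

\begin{theorem}\label{main}
Let $X$ be an sft stack over $\cO$. There are series $P,\widetilde P\in\cC(X_k)^{ps}[[T]]_{\rm rat}$ such that, for almost all $K$,
\[
\gamma_K(P)=P_{X_K}(T)\qquad\text{and}\qquad\gamma_K(\widetilde P)=\widetilde P_{X_K}(T).
\]
\end{theorem}

\begin{proof}
The two cases have the same proof, so we treat $P$. Write $a_{U_k}=\sum_ic_ih_i$ as in (M2). Each series $\sum_nh_i(n)\bL^{-rn}T^n$ is a monomial, or a monomial times $\sum_jj^s(\bL^{a-re}T^e)^j$. So these series can be written as $N_i/\Delta$, where $\Delta$ is a single product of factors $1-\bL^aT^b$ and the $N_i\in\bZ[\bL^{\pm1}][T]$ have degree at most some $M$. By Proposition \ref{glue},
\[
f^*(\Delta\cdot A_{X_k})=\sum_ic_iN_i.
\]
Let $N\in\cC(X_k)^{ps}[T]$ be the sum of the terms of degree at most $M$ in $\Delta\cdot A_{X_k}$, and put
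\[
P=N/\Delta\in\cC(X_k)^{ps}[[T]]_{\rm rat}.
\]
The discarded terms pull back to zero on $U_k$, so $f^*N=\sum_ic_iN_i$.

Over $R_K$, the formula defining $D_{U_k}(u,n)$ describes a disjoint union of balls of measure $q_K^{-l(n+1)}$, one for each point of $\tau_n(U(R_K))$ above $u$. By (M3), for almost all $K$ the number of these points is $\sum_i(c_i)_K(u)\,(h_i)_K(n)$, simultaneously for all $u\in U(k_K)$ and all $n$. Hence, for almost all $K$ and all $u\in U(k_K)$,
\[
\Delta_K(T)\cdot P_{U_K,u}(q_K^{-r}T)=\sum_i(c_i)_K(u)\,(N_i)_K(T)=(f^*N)_K(u).
\]
Take $u=u_x$, multiply by $\#\{x\}$ and sum over $x\in\pi_0(X(k_K))$. By Proposition \ref{formula}, this gives $\Delta_K\cdot P_{X_K}=\gamma_K(N)$.
\end{proof}

\end{document}
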